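\documentclass[a4paper,aps,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hq}{\widehat q}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Exact Gardner capacity of the diluted Blume-Emery-Griffiths perceptron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The optimal capacity of the Blume-Emery-Griffiths perceptron with annealed dilution is determined exactly, for every pattern activity, embedding stability and degree of dilution. For both synchronous and asynchronous dilution it is proved that the storage of ternary patterns has a sharp threshold, given by a variational formula with arbitrarily many steps of replica symmetry breaking. The derivation does not use the replica trick. It rests on a concavity property of the Parisi recursion with several overlaps. The known replica-symmetric capacity is the lowest order of the formula. When no single coupling carries a finite fraction of the norm, as the replica calculation assumes, that value is shown to be strictly too large for any amount of dilution.
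\end{abstract}
\maketitle

\section{Introduction}

The Blume-Emery-Griffiths (BEG) model \cite{BEG} was proposed as a three-state neural network on information-theoretic grounds \cite{DK}. Its neurons respond to two local fields, built from two sets of couplings. The Gardner capacity \cite{Ga} of the corresponding perceptron was computed in the replica-symmetric (RS) approximation in \cite{BPS}. Boll\'e and P\'erez Castillo \cite{BP} extended that calculation to annealed dilution, where learning also selects the couplings to be cut. They found that any dilution violates the de Almeida-Thouless condition \cite{AT}, so the true capacity remained unknown. The diluted perceptron with two-state neurons has the same instability \cite{Bo90,Bo94}, and a recent, more refined replica treatment of it is again unstable \cite{XOK}.

Rigorous results were first obtained for convex problems \cite{ST}, along with upper bounds for discrete couplings \cite{Sto}. Very recently, Parisi-type formulas were proved for the free energy of Ising and spherical perceptrons with Gaussian patterns \cite{OA,FS}. As explained in \cite{CM}, such formulas reflect a convexity property of the Ising and spherical measures (see also \cite{CIM}), which we do not have for diluted couplings. The closest result for general couplings is that of Camilli {\it et al.} \cite{CCGM}. For one local field, Gaussian patterns and positive temperature, they prove variational upper bounds for any prior on a sphere, and an exact formula for log-concave product priors. Dilution destroys log-concavity.

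In the present work we obtain the exact capacity of the model of \cite{BP}, with its two coupled fields, ternary patterns and hard constraints. The main idea is to take the missing convexity from the patterns. Each storage condition is convex in the two fields, and we show that this makes the pattern term concave in all the overlaps jointly. An interpolation bound and a cavity bound then coincide. We also allow couplings so large that the fields are not Gaussian, and we prove that replica symmetry breaking strictly lowers the capacity.

Sect.~\ref{sec:model} fixes the model. In Sect.~\ref{sec:result} we state the capacity formula and specialize it to the two kinds of dilution. It is proved in Sect.~\ref{sec:proof} and compared with the RS value in Sect.~\ref{sec:rsb}. We conclude in Sect.~\ref{sec:concl}. Three lemmas are proved in the appendices.

\section{The diluted BEG perceptron}
\label{sec:model}

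There are $p=\lfloor\alpha N\rfloor$ patterns, with inputs $\xi^\mu_i$, $i=1,\ldots,N$, and output $\xi^\mu_0$. These variables are independent. They equal $\pm1$ with probability $a/2$ each and $0$ otherwise, where $0<a<1$. The local fields are
\begin{equation}
h^\mu=\frac{1}{\sqrt{c_JN}}\sum_i c_i^JJ_i\xi_i^\mu,\qquad
\theta^\mu=\frac{1}{\sqrt{c_KN}}\sum_i c_i^KK_i(\xi_i^\mu)^2 .
\end{equation}
The variables $c_i^J,c_i^K\in\{0,1\}$ keep fractions $c_J,c_K\in(0,1]$ of the couplings. As in \cite{BP}, a pattern is stored with stability $\kappa\ge0$ if
\begin{equation}
\begin{array}{lll}
\xi_0h\ge\kappa,\quad&\xi_0h+\theta\ge\kappa\quad&\text{for }\xi_0=\pm1,\\
h-\theta\ge\kappa,\quad&-h-\theta\ge\kappa\quad&\text{for }\xi_0=0 .
\end{array}
\label{store}
\end{equation}

Most quantities below are pairs, with components $s=1,2$ referring to $J$ and $K$. Products, roots and inequalities of pairs are taken componentwise. A dot denotes the scalar product, and $\one=(1,1)$. In terms of $x_i=(c_i^JJ_i/\sqrt{c_J},\,c_i^KK_i/\sqrt{c_K})$, the spherical and dilution constraints define the set
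\begin{equation}
X_N=\Big\{x:\ \sum_ix_i^2=N\one,\quad\sum_i\nu(x_i)\le cN\Big\}.
\end{equation}
For synchronous dilution ($c_i^J=c_i^K$), $c=c_J=c_K$ and $\nu(x_i)$ is the indicator of $x_i\neq0$. For asynchronous dilution, $c=(c_J,c_K)$ and $\nu(x_i)$ is the pair of indicators of $x_{is}\ne0$. A {\it solution} is an $x\in X_N$ that stores all patterns.

We standardize the inputs by writing
\begin{equation}
\eta_i^\mu=\Big(\frac{\xi_i^\mu}{\sqrt a},\frac{(\xi_i^\mu)^2-a}{\sqrt{a(1-a)}}\Big),\qquad
u^\mu(x)=\frac1{\sqrt N}\sum_i\eta_i^\mu x_i,\qquad
L(x)=\frac1{\sqrt N}\sum_ix_{i2}.
\end{equation}
The $\eta_i^\mu$ have zero mean and unit covariance matrix. Since $h=\sqrt a\,u_1$ and $\theta=\sqrt{a(1-a)}\,u_2+aL$, condition \eqref{store} says that $u^\mu$ lies in a convex wedge $\W_{\xi_0}(L)\subset\mathbb R^2$.

We write $\E$ for disorder averages and $C$ for constants independent of $N$. Two standard facts will be used \cite{Ver}. The $u^\mu(x)$ are sub-Gaussian, uniformly in $x\in X_N$. Moreover, with probability at least $1-e^{-N}$,
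\begin{equation}
\sum_\mu|u^\mu(x)|^2\le C|x|^2\qquad\text{for all }x\in\mathbb R^{2N}.
\label{op}
\end{equation}

\section{The optimal capacity}
\label{sec:result}

Take $k\ge0$, numbers $0=m_0<m_1<\cdots<m_k$ and pairs $0\le q_0\le\cdots\le q_k$. With $z$ a standard Gaussian pair, the Parisi recursion \cite{MPV} for a function $F$ reads
\begin{equation}
\Phi_k=F,\qquad
\Phi_{j-1}(y)=\frac1{m_j}\ln\E_z\,e^{m_j\Phi_j(y+\sqrt{q_j-q_{j-1}}\,z)},\qquad
T_{m,q}F=\E_z\Phi_0(\sqrt{q_0}\,z).
\label{rec}
\end{equation}
If $F$ depends on several pairs $y_i$, each has its own $z$. The overlaps $q$ end at $q_k=\one$. The conjugate overlaps obey $0\le\hq_0\le\cdots\le\hq_k$.

The couplings contribute through
\begin{eqnarray}
\varphi_{\lambda,\tau}(y)&=&\sup_{x\in\mathbb R^2}\big[y\cdot x-\tfrac12\lambda\cdot x^2-\tau\cdot\nu(x)\big],\label{phi}\\
\ell(m,\hq)&=&\inf_{\lambda,\tau\ge0}\big[\tfrac12\lambda\cdot\one+\tau\cdot c+T_{m,\hq}\,\varphi_{\lambda,\tau}\big].
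\end{eqnarray}
Given a pair $\chi>0$, we set
\begin{equation}
S=\ell(m,\hq)-\Delta-\tfrac12\hq_k\cdot\chi,\qquad
\Delta=\frac12\sum_{j=1}^km_j\big(\hq_j\cdot q_j-\hq_{j-1}\cdot q_{j-1}\big)\ge0 .
\end{equation}

Couplings of order $\sqrt N$ escape the central limit theorem. We describe them by a sequence of pairs $v=(v_i)_{i\ge1}$ such that $\rho=\one-\sum_iv_i^2\ge0$. They create the field $\zeta=\sum_iv_i\eta_i$. For $b=(L,v)$ let
\begin{equation}
d(u)=\text{dist}\big(\zeta+\sqrt\rho\,u,\ \W_{\xi_0}(L)\big),\qquad\Omega=\{u:d(u)=0\}.
\end{equation}
The function $d$ is convex and 1-Lipschitz. The patterns contribute through
\begin{equation}
G=-\E\,T_{m,q}F_\chi\in(0,\infty],\qquad
F_\chi(u)=-\min_{w:\,u+w\in\Omega}\ \sum_s\frac{w_s^2}{2\chi_s}.
\end{equation}
Here $\E$ acts on $\xi_0$ and $\zeta$, and $F_\chi=-\infty$ if $\Omega$ is empty. Finally, we define
\begin{equation}
\alpha(b)=\inf_{k,\,m,\,\hq\,:\ \hq_k>0}\ \ \sup_{q,\,\chi}\ \frac SG,\qquad
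\alpha_c=\sup_{L,v}\alpha(L,v),\qquad
\alpha_c^0=\sup_L\alpha(L,0).
\label{main}
\end{equation}

\medskip\noindent{\bf Theorem 1.} {\it For either kind of dilution, the probability that a solution exists tends to $1$ as $N\to\infty$ if $\alpha<\alpha_c$, and to $0$ if $\alpha>\alpha_c$. If one also requires $\max_i|x_i|\le B_N$, where $B_N\to\infty$ and $B_N/\sqrt N\to0$, the same holds with $\alpha_c^0$ in place of $\alpha_c$.}
\medskip

We call couplings obeying the last condition {\it delocalized}. This is the setting of \cite{BP}, where the fields are treated as Gaussian. The solutions constructed below have stability strictly above $\kappa$, so the Gardner volume is positive below the threshold.

To connect \eqref{main} with \cite{BP}, take $k=0$, $v=0$ and $\lambda=\hq_0\chi$. Before minimization over $\tau$, the ratio $S/G$ then becomes $A/g$, with
\begin{equation}
A(\chi,\tau)=2\tau\cdot c+2\E\varphi_{\chi,\tau}(z),\qquad g(\chi,L)=-2\E F_\chi(z).
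\label{RS}
\end{equation}
This ratio is invariant under $(\chi,\tau)\to(t\chi,\tau/t)$, so we may set $\chi=(1,\gamma)$. Then $g$ is the mean squared distance to the wedges that is denoted $g(\gamma,L;a,\kappa)$ in \cite{BP}.

\subsection{Synchronous dilution}

Here $\tau$ is a number and
\begin{equation}
\varphi_{\lambda,\tau}(y)=\Big(\frac{y_1^2}{2\lambda_1}+\frac{y_2^2}{2\lambda_2}-\tau\Big)_+ .
\end{equation}
With $2\tau=\bar u^2$ we get $A=c\bar u^2+\E(z_1^2+z_2^2/\gamma-\bar u^2)_+$. In polar coordinates this is the function $A_{\text{syn}}(\bar u,\gamma;c)$ of \cite{BP}.

\subsection{Asynchronous dilution}

Now $\tau$ is a pair and
\begin{equation}
\varphi_{\lambda,\tau}(y)=\sum_s\Big(\frac{y_s^2}{2\lambda_s}-\tau_s\Big)_+ ,
\end{equation}
so $\ell$ splits into a $J$-part and a $K$-part for every $k$. With $2\tau=(\bar u_J^2,\bar u_K^2/\gamma)$ we get $A=A_{\text{asyn}}(\bar u_J;c_J)+A_{\text{asyn}}(\bar u_K;c_K)/\gamma$, where $A_{\text{asyn}}(\bar u;c)=c\bar u^2+\E(z_1^2-\bar u^2)_+$. This again agrees with \cite{BP}.

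\section{Derivation of the threshold}
\label{sec:proof}

\subsection{Soft constraints}

We need two properties of the recursion, both proved in Appendix~A. The first one is the key to the argument.

\medskip\noindent{\bf Lemma 1.} {\it Let $F(t,y)\le0$ be continuous and jointly concave on $[0,1]\times\mathbb R^2$. Let $q(t)$ be affine in $t$, with $q_k$ fixed. Then $T_{m,q(t)}F(t,\cdot)$ is concave in $t$.}

\medskip\noindent{\bf Lemma 2.} {\it Let $M_N(y)=\max_{x\in X_N}\sum_iy_i\cdot x_i$. Then $N^{-1}T_{m,\hq}M_N$ is at most $\ell(m,\hq)$, and converges to it as $N\to\infty$.}
\medskip

Fix $b$ and $\beta>0$, and put $f=-\beta d$. Let $f^\mu=-\beta d^\mu$ be independent copies of $f$, independent of the $u^\mu$. For a finite set $\Sigma\subset X_N$ define
\begin{equation}
Z(\Sigma)=\frac1{|\Sigma|}\sum_{x\in\Sigma}e^{\sum_\mu f^\mu(u^\mu(x))},\qquad
\psi_\Sigma(y)=\ln\frac1{|\Sigma|}\sum_{x\in\Sigma}e^{y\cdot x},
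\end{equation}
and, for sequences $m$ with $m_k=1$,
\begin{equation}
P_\Sigma(m,\hq)=\frac1NT_{m,\hq}\,\psi_\Sigma+\max_q\big[\alpha\,\E T_{m,q}f-\Delta\big].
\label{P}
\end{equation}
In the {\it Gaussian model} the $\eta_i^\mu$ in $u^\mu$ are replaced by standard Gaussian pairs. The next lemma is proved in Appendix~B.

\medskip\noindent{\bf Lemma 3.} {\it
(i) For each $\eps>0$, in both models, $|\ln Z-\E\ln Z|\le\eps N$ except with exponentially small probability, uniformly in $\Sigma$. There is a $\delta_0>0$ such that the two values of $\E\ln Z$ differ by at most $\eps N$ whenever $\max_i|x_i|\le\delta_0\sqrt N$ on $\Sigma$.

(ii) In the Gaussian model, for fixed $(m,\hq)$ and any finite $\Sigma_N\subset X_N$,
$$N^{-1}\E\ln Z(\Sigma_N)\le P_{\Sigma_N}(m,\hq)+o(1).$$

(iii) In the Gaussian model, for a fixed finite $\Sigma\subset X_B$ and its powers $\Sigma^n\subset X_{nB}$,
$$\liminf_{n\to\infty}\,(nB)^{-1}\E\ln Z(\Sigma^n)\ge\inf\{P_\Sigma(m,\hq):\ k\ge1,\ m_k=1,\ \hq_k\le\alpha\beta^2\one\}.$$

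(iv) $P_\Sigma$ does not depend on $\hq_k$. It depends only on the step function equal to $\hq_j$ on $[m_j,m_{j+1})$, and it is Lipschitz in that function for the $L^1[0,1]$ norm, uniformly in $\Sigma$.}

\subsection{Absence of solutions above the threshold}

{\it Step 1: softening the walls.} Fix $b$ and positive numbers $\alpha>\alpha'>\alpha(b)$. Choose $(m,\hq)$ such that $S\le\alpha'G$ for all $q$ and $\chi$. For $\chi\ge0$ let
$$F_{\chi,n}(u)=\max_w\Big[-n\,d(u+w)-\sum_s\frac{w_s^2}{2\chi_s}\Big],$$
where $w_s=0$ if $\chi_s=0$. We claim that for some $n$ and some $\eps,e_0\in(0,\frac12)$,
\begin{equation}
\ell-\Delta-\tfrac{1-\eps}2\,\hq_k\cdot\chi+\alpha\,\E T_{m,q}F_{\chi,n}\le-e_0\qquad\text{for all }q\text{ and }\chi\ge0.
\label{cert}
\end{equation}
Since $\hq_k>0$, the left side is below $-1$ when $\chi$ lies outside a fixed compact set. On that set, and for $\eps=0$, it is continuous in $(q,\chi)$ and decreases with $n$. As $F_{\chi,n}$ increases with $\chi$, the limit $n\to\infty$ is, for any $\eps'\in(0,1)$, at most
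$$S(\chi)-\alpha G(\chi+\eps'\one)\le C\eps'-(\alpha-\alpha')G(\chi+\one).$$
The limit is therefore negative at every point. Compactness provides $n$, and then $\eps$ and $e_0$.

{\it Step 2: a positive minimal energy.} Let $t$ be large. We apply Lemma 3(ii) with $\beta=nt$ to the sequences $(m_0/t,\ldots,m_k/t,1)$ and $t^2(\hq_0,\ldots,\hq_k,\hq_k)$. By Lemma 2, the first term of \eqref{P} is at most $t\ell$. In the second term $q_{k+1}=\one$, and we put $\chi=t(\one-q_k)/(1-\eps)$. Because $\E e^{(1-\eps)|z|^2/2}=1/\eps$, the last level of the recursion obeys
$$\ln\E_z\,e^{-nt\,d(u+\sqrt{\one-q_k}\,z)}\le tF_{\chi,n}(u)+\ln(1/\eps).$$
Thus $P_{\Sigma_N}/t$ is bounded, up to $O(1/t)$, by the maximum of the left side of \eqref{cert}, now with $q_k=\one-O(\chi/t)$. Uniform continuity on the compact set gives $P_{\Sigma_N}\le-te_0/2$ for large $t$.

Let $\Sigma_N$ be a $\delta\sqrt N$-net of $\{x\in X_N:\max_i|x_i|\le\delta_0\sqrt N\}$ with at most $(C/\delta)^{2N}$ points. For small $\delta_0$, Lemma 3(i) gives $\ln Z\le-Nte_0/3$ for ternary patterns. On the other hand,
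$$\ln Z\ge-nt\min_{\Sigma_N}\sum_\mu d^\mu-2N\ln(C/\delta).$$
By \eqref{op}, moving to the nearest point of the net changes $\sum_\mu d^\mu$ by at most $C\delta N$. We choose first $\delta$ small, then $t$ large, then $\delta_0$ small. Except with exponentially small probability, we obtain
\begin{equation}
\sum_\mu d^\mu(u^\mu(x))\ge\frac{e_0N}{8n}\qquad\text{for all }x\in X_N\text{ with }\max_i|x_i|\le\delta_0\sqrt N .
\label{gap}
\end{equation}

{\it Step 3: the bias and the large couplings.} Let $\alpha>\alpha_c$. In a solution, $|u^\mu|\ge|L(x)|/C$ holds for all patterns with $\xi_0=0$ if $L(x)>0$, and for all other patterns if $L(x)<0$. By \eqref{op}, with probability tending to one, all solutions have $|L(x)|\le C$. Let $v(x)$ list the $x_i/\sqrt N$ by decreasing modulus. Then $(L(x),v(x))$ belongs to
$$\Big\{(L,v):\ |L|\le C,\ \ |v_i|^2\le2/i,\ \ \sum_iv_i^2\le\one\Big\},$$
which is compact for coordinatewise convergence. It is therefore enough to exclude solutions from some neighborhood of each point $b$ of this set.

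Consider the neighborhood $|L(x)-L|<\eps_1$, $\sum_{i\le r}|v_i(x)-v_i|^2<\eps_1^2$. Fix the positions of the $r$ largest couplings, for which there are at most $N^r$ choices. Build $\zeta^\mu$ from the inputs at these positions, using fresh independent inputs for $i>r$. The remaining part $\bar x$ of $x$ has entries at most $\sqrt{2N/r}$ in modulus. It satisfies $|\bar x_s|^2/N=\rho_s+o(1)$, where $o(1)$ refers to $r\to\infty$ and $\eps_1\to0$.

Define $x'\in X_N$ by normalizing $\bar x_s$ if $\rho_s>0$. If $\rho_s=0$, take $x'_s$ constant on a maximal admissible support. Then $\max_i|x_i'|\le\delta_0\sqrt N$ for large $r$, and $\sqrt\rho\,u^\mu(x')$ does not involve the inputs used in $\zeta^\mu$. By \eqref{op} and a Chernoff bound for the fresh inputs, $u^\mu(x)-\zeta^\mu-\sqrt\rho\,u^\mu(x')$ has mean square $o(1)$ over $\mu$. A solution $x$ would thus give $\sum_\mu d^\mu(u^\mu(x'))=o(1)N$, which contradicts \eqref{gap}. All exceptional probabilities are exponentially small, so the factor $N^r$ is harmless.

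For delocalized couplings only neighborhoods of the points $(L,0)$ are needed, and $\alpha>\alpha_c^0$ suffices.

\subsection{Existence of solutions below the threshold}

Fix $b$ and $0<\alpha<\alpha_1<\alpha(b)$. Then $\rho_1>0$, for otherwise $\Omega$ is empty with positive probability and $\alpha(b)=0$.

{\it Step 1: gaining some stability.} Replace $(\kappa,L)$ by $(\kappa+\sigma,L-\sigma/a)$, with $\sigma>0$, and let $G'$ be the new value of $G$. For $\xi_0=0$ the set $\Omega$ is unchanged. For $\xi_0=\pm1$ the new set contains the old one translated by $2\sigma\xi_0/\sqrt{a\rho_1}$ along the first axis.

Suppose $G<\infty$. The $\Phi_j$ then have Lipschitz gradients, and the stochastic control representation \cite{BD} applies at each level of \eqref{rec}. It gives
\begin{equation}
2G=\inf\E\sum_s\Big[\frac{w_s^2}{\chi_s}+\sum_{j=1}^k\int_0^1\frac{w_{js}(t)^2\,dt}{m_j(q_{js}-q_{j-1,s})}\Big].
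\end{equation}
The infimum is over adapted controls such that $z+w+\sum_j\int w_j\,dt\in\Omega$, where the standard Gaussian pair $z$ is the uncontrolled end point.

Put $\bar\chi=\chi_1+\sum_jm_j(q_{j1}-q_{j-1,1})$. By the Cauchy-Schwarz inequality, a total displacement $e$ along the first axis costs at least $e^2/\bar\chi$, and constant controls achieve this. For $\xi_0=\pm1$ the displacement must be at least the negative part of $\xi_0(z_1+\zeta_1/\sqrt{\rho_1})$, a symmetric variable of variance $1/\rho_1$. Hence $2G\ge a/(2\rho_1\bar\chi)$. The extra translation has mean cost $4\sigma^2/(\rho_1\bar\chi)$. The triangle inequality now yields
\begin{equation}
G'\le\big(1+\sigma\sqrt{8/a}\big)^2G\qquad\text{for all }m,q,\chi .
\end{equation}
For small $\sigma$ we therefore still have $\alpha_1<\alpha(b)$. From here on $L$, $d$ and $G$ refer to the new parameters, with stability $\kappa+\sigma$.

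{\it Step 2: approximate solutions.} We work at load $\alpha_1$ and large $\beta$. Put $H=\alpha_1\beta^2$ and $\delta=1/H$. In this step the constants do not depend on $\beta$.

Take the vectors of $(\delta\mathbb Z)^{2B}$ with admissible support and $0<|x_s|\le(1+\delta)\sqrt B$. Normalizing both components gives a set $\Sigma\subset X_B$ with $\ln|\Sigma|\le CB\ln\beta$. Rounding the maximizer in $M_B$ away from zero shows that
\begin{equation}
\psi_\Sigma\ge M_B/(1+\delta)-CB\ln\beta .
\label{round}
\end{equation}
Monotone functions bounded by $H$ form a totally bounded subset of $L^1$. By Lemma 3(iv), the infimum in Lemma 3(iii) may be restricted, with an error at most $1$, to a finite family of $(m,\hq)$ that does not depend on $B$. For each member we reset $\hq_k=4H\one$ and put $\hq'=\hq/(1+\delta)^2$. Passing from $\hq$ to $\hq'$ changes $\Delta$ by $O(1)$, and $\hq_k'\ge H\one$.

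Since $f$ is $\beta$-Lipschitz and vanishes on $\Omega$, we have $f\ge F_\chi-\beta^2\chi\cdot\one/2$. Therefore $\alpha_1\E T_{m,q}f\ge-\alpha_1G-\hq_k'\cdot\chi/2$. Together with \eqref{round} and Lemma 2 this gives, for large $B$,
\begin{equation}
P_\Sigma(m,\hq)\ge\sup_{q,\chi}\big[S-\alpha_1G\big]-C\ln\beta\ge-C\ln\beta .
\end{equation}
Here $S$ is evaluated at $\hq'$, and the last inequality holds because $\alpha_1<\alpha(b)$. In the Gaussian model with $N_0=nB$ sites we conclude that $\E\ln Z(\Sigma^n)\ge-CN_0\ln\beta$ for large $n$.

That model is invariant in law under sign changes of single couplings. Its Gibbs average thus obeys $\E\langle(\sum_ix_{i2})^2\rangle=N_0$. With probability tending to one, the subset $\Sigma'\subset\Sigma^n$ on which $|\sum_ix_{i2}|\le N_0^{3/4}$ carries at least half of the Gibbs weight. By Lemma 3(i), the lower bound then holds for $\E\ln Z(\Sigma')$, also with ternary patterns.

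Let $\langle\cdot\rangle$ now be the ternary Gibbs average on $\Sigma'$, and write $d=d^1(u^1(x))$. From $\ln Z\le\langle\sum_\mu f^\mu\rangle$ we get $\E\langle d\rangle\le C\beta^{-1}\ln\beta$. Let $\langle\cdot\rangle'$ omit the first pattern. Jensen's inequality gives $\langle e^{d^2/C}\rangle\le\langle e^{d^2/C}\rangle'\,e^{\beta\langle d\rangle'}$. The function $\ln^3(e^2+t)$ is concave for $t\ge0$, and $d$ is sub-Gaussian under $\E\langle\cdot\rangle'$. It follows that $\E\langle d^6\rangle\le C\beta^3$. By H\"older's inequality,
\begin{equation}
\E\langle d^2\rangle\le(\E\langle d\rangle)^{4/5}(\E\langle d^6\rangle)^{1/5}\le C\beta^{-1/5}\ln\beta .
\label{l2}
\end{equation}

{\it Step 3: removing the errors.} We correct the remaining errors with a reserve of unused sites, an idea known from the Ising perceptron \cite{KR}. Let $\eps$ be small. The constants may now depend on $\sigma$ and $\alpha_1$, but not on $\eps$. Choose $\beta$ so that \eqref{l2} is below $\eps^3$, and $r$ so that $\sum_{i>r}|v_i|^2\le\eps^2$. We assemble a vector $x^0$ from three parts:
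\begin{itemize}
\item on $N_0=B\lceil\alpha N/(\alpha_1B)\rceil$ sites, a Gibbs sample from Step 2 multiplied by $\sqrt{\rho N/N_0}$;
\item on $r$ sites, whose inputs are the first ones in $\zeta^\mu$, the couplings $\sqrt Nv_i$;
\item on $n_1=\lfloor\min(c_J,c_K)(1-\alpha/\alpha_1)N/3\rfloor$ pairs of reserve sites, a constant second component of size $O(N^{-1/4})$, chosen so that $L(x^0)=L$.
\end{itemize}
The support, including the whole reserve, respects the dilution constraint. Moreover $|x^0_s|^2=N(1+O(\eps^2))$.

Let $x^\pm$ be $x^0$ with its first component multiplied by $1\pm\eps$. By \eqref{l2} and \eqref{op}, with probability $1-O(\eps)$ the $2p$ left sides of \eqref{store} at $x^\pm$ fall short of $\kappa+\sigma$ by a vector of Euclidean norm at most $C\eps\sqrt N$.

We add $y_i$ and $-y_i$ to the two sites of the $i$th reserve pair, with $|y_{is}|\le C_1\eps$. This leaves $L$ unchanged and adds $N^{-1/2}\sum_{i,s}y_{is}\Gamma_{is}$ to the left sides of \eqref{store}. Given the outputs, the vectors $\Gamma_{is}\in\mathbb R^{2p}$ have bounded centered entries and are independent for different $i$. By the minimax theorem, stability $\kappa+\sigma/2$ can be reached provided that
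\begin{equation}
\frac{C_1\eps}{\sqrt N}\sum_{i,s}|w\cdot\Gamma_{is}|\ge C\eps\sqrt N-\frac\sigma2\|w\|_1\qquad\text{for all }w\ge0\text{ with }\|w\|_2=1 .
\label{dual}
\end{equation}
Only vectors with $\|w\|_1\le C\eps\sqrt N$ need to be checked. The two normals of each wedge are linearly independent, so $\sum_s\E(w\cdot\Gamma_{is})^2\ge1/C$. The fourth moments are bounded, hence also $\sum_s\E|w\cdot\Gamma_{is}|\ge1/C$. We use the symmetrization and contraction inequalities \cite{LT}, together with $\|w\|_{4/3}\le\|w\|_1^{1/2}$, and find
$$\E\sup_w\Big|\sum_i\big(|w\cdot\Gamma_{is}|-\E|w\cdot\Gamma_{is}|\big)\Big|\le4\sup_w\|w\|_{4/3}\ \E\Big\|\sum_i\pm\Gamma_{is}\Big\|_4\le C\sqrt\eps\,N,$$
where the signs are random and independent. So \eqref{dual} holds with probability $1-O(\sqrt\eps)$, for a constant $C_1$ independent of $\eps$.

The two corrected vectors have $|x_1|^2-|x_2|^2=N(\pm2\eps+O(\eps^2))$, where $|x_s|$ is the norm of component $s$. The conditions \eqref{store} are linear, so the whole segment joining these vectors has stability $\kappa+\sigma/2$. At some point of the segment the two norms are equal. Rescaling that point by a factor $1+O(\eps)$ gives an element of $X_N$ with stability above $\kappa$. For $v=0$ its entries are at most $C\sqrt B$. Since $\eps$ was arbitrary, Theorem 1 is proved.

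\section{Replica symmetry breaking}
\label{sec:rsb}

The capacity $\alpha^{RS}$ of \cite{BP} is the value of $A/g$ in \eqref{RS} at a stationary point in $(\gamma,\tau,L)$. Stationarity in $\tau$ says that the maximizer in \eqref{phi} is nonzero with probability $c$. Hence $\tau\ne0$ whenever there is dilution.

\medskip\noindent{\bf Theorem 2.} {\it At every such stationary point, $\alpha_c^0\le\alpha^{RS}$. The inequality is strict if $\min(c_J,c_K)<1$.}
\medskip

To prove this, let $\chi,\tau,L$ denote the stationary point, and write $\alpha=\alpha^{RS}$, $\varphi=\varphi_{\chi,\tau}$ and $F=F_\chi$. By scale invariance, $A/g$ is stationary in both components of $\chi$. This means that
\begin{equation}
\E(\partial_s\varphi)^2=\alpha\,\E(\partial_sF)^2\equiv Q_s>0 .
\label{stat}
\end{equation}
In \eqref{main} we choose $k=1$, $m_1=m$, $\hq_1=Q$, $\hq_0=(1-\delta)Q$ and $\lambda=Q\chi$. At arbitrary $(q_0,\chi',L')$, the difference $S-\alpha G$ is then at most
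\begin{equation}
I_m=\tau\cdot c+T_{m,((1-\delta)\one,\one)}\,\varphi+\tfrac12Q\cdot(\chi-\chi')
-\tfrac m2\,Q\cdot\big[\one-(1-\delta)q_0\big]-\alpha G .
\end{equation}
Both $\varphi$ and $F$ grow at most quadratically. A cumulant expansion therefore gives $I_m=I_0+\frac m2\Lambda+O(m^2)$, locally uniformly, with $\Lambda$ continuous and
$$2I_0=A+Q\cdot(\chi-\chi')-\alpha g(\chi',L').$$

The function $-F_\chi$ is jointly convex in $(u,\chi,L)$, being a partial minimum of a convex function over a convex set. On the open set of $z$ that project onto the apex of $\W_0$, we have $-2F_\chi=z_1^2/\chi_1+(z_2+l)^2/\chi_2$, with $l=(aL+\kappa)/\sqrt{a(1-a)}$. No segment in $(\chi,L)$ makes this affine for an open set of $z$, so $g$ is strictly convex. By \eqref{stat}, $I_0$ and its gradient vanish at $(\chi,L)$. Hence $I_0<0$ elsewhere. As $I_0$ is the corresponding bound for $k=0$, we obtain $\alpha_c^0\le\alpha^{RS}$.

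Next we evaluate $\Lambda$ at $(\chi,L)$. Let $\varphi_n$ and $F_n$, with $n=(n_1,n_2)$, be the coefficients in the orthonormal Hermite basis. Then \eqref{stat} reads $\sum_nn_s\varphi_n^2=\alpha\sum_nn_s\E F_n^2=Q_s$. With $e=\one-q_0$ and $|n|=n_1+n_2$, the conditional variances in the expansion combine into
\begin{equation}
\Lambda=\delta\,Q\cdot e-\alpha\sum_n\E F_n^2\big[(1-e_1)^{n_1}(1-e_2)^{n_2}-1+n\cdot e\big]
-\sum_n\varphi_n^2\big[(1-\delta)^{|n|}-1+|n|\delta\big].
\end{equation}
All brackets are nonnegative, and the first one is at least $e_s^2$ if $n_s\ge2$. Since $F$ is not affine in either variable, the first sum is at least $|e|^2/C$. The first two terms together are thus at most $C\delta^2$, for every $q_0$.

By Fatou's lemma, the last sum divided by $\delta^2$ has a lower limit, as $\delta\to0$, of at least $\frac12\sum_n|n|(|n|-1)\varphi_n^2$. This series diverges when $\tau\ne0$. Indeed, $\nabla\varphi$ then jumps across a curve, so $\varphi$ has no square-integrable second derivatives. The same jump causes the local instability found in \cite{Bo94,BP}. We can therefore fix $\delta$ such that $\Lambda<0$ for all $q_0$.

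By continuity, $\Lambda<0$ on a small closed ball around $(\chi,L)$, so $I_m<0$ there for small $m$. On the boundary of the ball $I_0$ is bounded away from zero. For small $m$, $I_m$ is thus smaller on the boundary than at the center. By Lemma 1 it is concave in $(\chi',L')$, so its supremum is attained in the ball. We conclude that $S-\alpha G\le-e_0<0$ for all $q_0,\chi',L'$. Since $S\le\ell$, this gives $\alpha_c^0\le\alpha^{RS}\ell/(\ell+e_0)<\alpha^{RS}$.

\section{Conclusions}
\label{sec:concl}

We have proved that the BEG perceptron with annealed dilution has a sharp storage threshold, given by \eqref{main}. The formula covers synchronous and asynchronous dilution as well as the fully connected case, for all $0<a<1$ and $\kappa\ge0$. For fixed $b$, every finite order $k$ supplies a rigorous upper bound on $\alpha(b)$, and checking such a bound is a finite-dimensional concave maximization. For delocalized couplings, the RS capacities of \cite{BP} are upper bounds, and one step of replica symmetry breaking lowers them whenever couplings are cut.

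Two questions remain open. We have not evaluated \eqref{main} numerically, so the size of the correction is not determined here. Nor have we decided whether couplings of order $\sqrt N$ ever help, that is, whether $\alpha_c>\alpha_c^0$ for some parameters.

\section*{APPENDIX A}

In this appendix we prove Lemmas 1 and 2. The recursion \eqref{rec} defines a {\it tilted chain} $Y_0,\ldots,Y_k$. Here $Y_0=\sqrt{q_0}\,z$, and the $j$th step is the Gaussian one reweighted by $\exp m_j[\Phi_j(Y_j)-\Phi_{j-1}(Y_{j-1})]$.

\medskip{\it Proof of Lemma 1.} The function $F$ is a decreasing limit of concave Lipschitz functions, and these can be mollified. We may thus assume that all derivatives of $F$ are bounded, a property inherited by the $\Phi_j$. By continuity we may also assume that all increments of $q$ are positive.

Let $\dot q_j$ be the diagonal matrix $dq_j/dt$, so that $\dot q_k=0$. For $w\in\mathbb R^2$ and $m\ge0$ define
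\begin{eqnarray}
&&D_j=\partial_t+w\cdot\nabla+\tfrac12\nabla\cdot\dot q_j\nabla,\qquad r_j=\dot q_j\nabla\Phi_j,\nonumber\\
&&U_j^m(w)=D_j\Phi_j+\tfrac m2\,r_j\cdot\nabla\Phi_j,\qquad V_j^m(w)=(D_j+m\,r_j\cdot\nabla)U_j^m(w).
\end{eqnarray}
These definitions give $D_je^{m\Phi_j}=mU_j^me^{m\Phi_j}$ and $D_j^2e^{m\Phi_j}=m[V_j^m+m(U_j^m)^2]e^{m\Phi_j}$. Drop the index $j$ and let $\Phi''$ be the Hessian in $y$. We have $\nabla U^m=\nabla D\Phi+m\Phi''r$ and $D(r\cdot\nabla\Phi)=2r\cdot\nabla D\Phi+\text{tr}(\dot q\Phi''\dot q\Phi'')$. Substitution yields the two identities
\begin{eqnarray}
V^m(w+w')&=&V^m(w)+2w'\cdot\nabla U^m(w)+w'\cdot\Phi''w',\label{A1}\\
V^{m-\delta}(w)&=&V^m(w-\delta r)-\tfrac\delta2\,\text{tr}(\dot q\Phi''\dot q\Phi'').\label{A2}
\end{eqnarray}
In \eqref{A2} the quadratic polynomial $V^m$ is evaluated pointwise at $w-\delta r$.

We show by downward induction that $V_j^{m_j}(w)\le0$ for all $w$. For $j=k$ this reads $(\partial_t+w\cdot\nabla)^2F\le0$, which is the hypothesis. By the heat equation, applying $D_{j-1}$ after the Gaussian convolution in \eqref{rec} is the same as applying $D_j$ before it. With $\langle\cdot\rangle$ the average over the $j$th tilted step, we get
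\begin{equation}
U_{j-1}^{m_j}=\langle U_j^{m_j}\rangle,\qquad V_{j-1}^{m_j}=\langle V_j^{m_j}\rangle+m_j\,\text{Var}\,U_j^{m_j}.
\label{A3}
\end{equation}
The induction hypothesis and \eqref{A1} imply $\Phi_j''\le0$. The tilted step therefore has a density $e^{-\Psi}$ with $\Psi''>-m_j\Phi_j''\ge0$. The Brascamp-Lieb inequality \cite{BL} states that $\text{Var}\,U\le\langle\nabla U\cdot(\Psi'')^{-1}\nabla U\rangle$. Hence
$$m_j\text{Var}\,U\le\big\langle\sup_{w'}\,[2w'\cdot\nabla U+w'\cdot\Phi_j''w']\big\rangle .$$
By \eqref{A1} and \eqref{A3}, $V_{j-1}^{m_j}(w)\le\langle\sup_{w'}V_j^{m_j}(w+w')\rangle\le0$. In particular $\Phi''_{j-1}\le0$. The trace in \eqref{A2} is then that of the square of the symmetric matrix $(-\Phi'')^{1/2}\dot q(-\Phi'')^{1/2}$, and is nonnegative. Taking $\delta=m_j-m_{j-1}$ in \eqref{A2} completes the induction. At the last level, $d^2(T_{m,q}F)/dt^2=\E V_0^0(0)\le0$, which proves the lemma.

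\medskip
The first relation in \eqref{A3} needs no concavity and holds for any number of sites. It gives the known gradient formula (see, e.g., \cite{CCGM})
\begin{equation}
\frac{\partial T_{m,q}F}{\partial q_j}=-\tfrac12(m_{j+1}-m_j)\pi_j\quad(j<k),\qquad\pi_{js}=\E|\nabla_s\Phi_j(Y_j)|^2\quad(j\le k).
\label{grad}
\end{equation}
Since $\nabla\Phi_j(Y_j)$ is a martingale, $\pi_0\le\cdots\le\pi_k$.

\medskip{\it Proof of Lemma 2.} The upper bound follows from $M_N(y)\le\sum_i\varphi_{\lambda,\tau}(y_i)+N(\frac12\lambda\cdot\one+\tau\cdot c)$, because $T$ is additive over sites.

For the converse, let $\ell_\infty=\liminf N^{-1}T_{m,\hq}M_N$. The Gibbs variational principle, applied at each level, gives $TF=\sup_{\mathcal Q}[\E_{\mathcal Q}F(Y_k)-\mathcal I(\mathcal Q)]$. Here $\mathcal Q$ runs over laws of the chain with the prescribed law of $Y_0$. The cost $\mathcal I$ is the sum over $j$ of $1/m_j$ times the mean relative entropy of the $j$th step with respect to the Gaussian one.

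To a single-site law $\mathcal Q$ of finite cost and a bounded function $x=x(Y_k)$ we associate the point
$$(r,n,w)=\big(\E_{\mathcal Q}x^2,\ \E_{\mathcal Q}\nu(x),\ \E_{\mathcal Q}Y_k\cdot x-\mathcal I(\mathcal Q)\big).$$
A convex combination of such points is realized by independent sites in the corresponding proportions. If $r<\one$ and $n<c$, the resulting vector $x$ has admissible support and squared norms below $N$, with probability tending to one. For such vectors $M_N(y)\ge y\cdot x$, and always $M_N\ge0$. Therefore $w\le\ell_\infty$.

The convex hull of these points is thus disjoint from the open convex set $\{r<\one,\ n<c,\ w>\ell_\infty\}$. It contains the origin, so a separating hyperplane has a nonzero coefficient of $w$. We obtain $\lambda,\tau\ge0$ such that
$$w+\tfrac12\lambda\cdot(\one-r)+\tau\cdot(c-n)\le\ell_\infty$$
for all the points. Optimizing over $x$ and $\mathcal Q$, and removing the bound on $x$ by monotone convergence, gives $\ell\le\ell_\infty$.

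\section*{APPENDIX B}

Here we prove Lemma 3. Part (ii) is an interpolation of Guerra type \cite{Gu}, and a two-field analogue of a bound in \cite{CCGM}. Part (iii) follows the scheme of Aizenman, Sims and Starr \cite{ASS}. Matching a cavity bound by a convexity argument is the strategy of \cite{CIM,CM}, where the convexity comes from the spins.

We may mollify $f$, since this changes it by a uniformly small amount. In (ii) and (iii) we may also take a Poisson number of patterns, which changes $\E\ln Z$ by $O(\sqrt N)$. For replicas $x^l$ we write $R_{ll'}=N^{-1}\sum_ix_i^lx_i^{l'}$, which is a pair. We use three tools.

\smallskip
(K1) {\it Cascades} (\cite{Pa}, Chaps.~2 and 4). Let $m_k=1$. The Ruelle cascade with parameters $m_1,\ldots,m_{k-1}$ is a random measure on the leaves $\omega$ of a tree. Two replicas branch at level $\omega\wedge\omega'=j$ with probability $m_{j+1}-m_j$. Let $y$ be a Gaussian field with covariance $q_{\omega\wedge\omega'}$, plus an independent term of variance $q_k-q_{k-1}$ in each replica. Then $\ln\langle e^{F(y)}\rangle$ has mean $T_{m,q}F$, and the cascade weights contribute $O(1)$ to its fluctuations. Reweighting by $e^F$ preserves the law of the array $(\omega^l\wedge\omega^{l'})$. Given this array, the fields follow the tilted chain, independently after branching.

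\smallskip
(K2) {\it Perturbation and synchronization} (\cite{Pa}, Chaps.~2 and 3, and \cite{Pa15}). Suppose that $R_{ll}=\one$ and that $\ln Z$ has fluctuations $O(\sqrt N)$. One can add to the Hamiltonian a Gaussian term whose covariance is $N^{3/4}$ times a uniformly bounded and Lipschitz function of $R_{ll'}$, depending on auxiliary random parameters. This changes $\E\ln Z$ by $o(N)$. The parameters can be fixed so that every limit in law of $(R_{ll'})_{l\ne l'}$ obeys the multi-species Ghirlanda-Guerra identities. Such a limit is itself a limit of cascade arrays $(q_{\omega^l\wedge\omega^{l'}})$, with nondecreasing pairs $0\le q_j\le\one$. The choice can be made so that a given bounded function of the parameters is at most its mean plus $o(1)$.

\smallskip
(K3) {\it Continuity.} Consider a sequence of random measures and random functions $Y$, such that $\E\langle e^{t|Y|}\rangle$ is eventually bounded for each $t$. If $(Y(x^l))_{l\ge1}$ converges in law, then $\E\ln\langle e^Y\rangle$ converges to a limit determined by the limit law. The same holds for averages reweighted by $e^Y$, if the observable has bounded moments and converges jointly. To see this, replace $\langle e^Y\rangle$ by an empirical mean over $n$ further replicas. The error is $O(n^{-1/2})$ in $L^2$, and both quantities have bounded negative moments by Jensen's inequality.

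\medskip{\it Part (i).} Adding a pattern changes $\ln Z$ by $\ln\langle e^{f(u(x))}\rangle$. The modulus of this change is at most $\beta\langle d\rangle$, which has bounded exponential moments given the other patterns. The martingale Bernstein inequality gives the concentration, and also fluctuations $O(\sqrt N)$.

Now replace the patterns by Gaussian ones, one at a time. Take any sequence of measures with $\max_i|x_i|/\sqrt N\to0$, and pass to a subsequence along which $(R_{ll'})$ converges in law. By the central limit theorem, $(u(x^l))_l$ has the same limit in both models. By (K3), the error per pattern therefore tends to zero with $\delta_0$, uniformly in the measure.

\medskip{\it Part (iv).} Regard $q$ and $\hq$ as step functions on $[0,1]$. Summation by parts gives
\begin{equation}
2\Delta=\hq_k\cdot\one-\int_0^1\hq\cdot q .
\label{parts}
\end{equation}
As the vectors in $\Sigma$ are normalized, the last level adds $\frac12(\hq_k-\hq_{k-1})\cdot\one$ to the first term of \eqref{P}. So $\hq_k$ cancels.

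Refining the partition $m$ does not change the maximum in \eqref{P}. Indeed, let $\bar q$ be the average of a finer path $q$ over the original intervals. The integral in \eqref{parts} is the same for $q$ and $\bar q$. At $\bar q$ the $\pi_j$ of \eqref{grad} are constant on these intervals, so Lemma 1 gives $T_{m,q}f\le T_{m,\bar q}f$. Any two step functions can thus be compared on a common partition. The Lipschitz bound then follows from \eqref{grad}, \eqref{parts} and $|\nabla_s\psi_\Sigma|^2\le N$.

\medskip{\it Part (ii).} Take $\hq_k=\hq_{k-1}$. Consider configurations $(x,\omega)$ with cascade weights, a Poisson number of patterns of mean $t\alpha N$, and the perturbation (K2). Add the term $\sqrt{1-t}\sum_iy_i(\omega)\cdot x_i$, where the $y_i$ have covariance $\hq_{\omega\wedge\omega'}$. Let $\phi(t)$ be $N^{-1}$ times the mean logarithm of the partition function. Up to $o(1)$, $\phi(1)=N^{-1}\E\ln Z$, and $\phi(0)$ is the first term of \eqref{P}. Poisson differentiation and Gaussian integration by parts give
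\begin{equation}
\phi'(t)=\alpha\,\E\ln\langle e^{f(u(x))}\rangle-\tfrac12\hq_k\cdot\one+\tfrac12\E\langle\hq_{\omega^1\wedge\omega^2}\cdot R_{12}\rangle,
\end{equation}
where $f$ and $u$ belong to a fresh pattern.

Fix $t$, and apply (K2) with $-\phi'(t)$ as the given function, along a subsequence realizing $\limsup\phi'(t)$. Let $(m',q')$ be the approximating cascades. By (K1) and (K3), the first term tends to the limit of $\alpha\E T_{m',q'}f$. The law of $\omega^1\wedge\omega^2$ is fixed by (K1). The rearrangement inequality, applied to each component, therefore bounds the last term by the limit of $\frac12\int\hq\cdot q'$. By \eqref{parts} and the refinement argument above, $\limsup\phi'(t)$ is at most the maximum in \eqref{P}. Since $\phi'$ is bounded, integration over $t$ proves (ii).

\medskip{\it Part (iii).} Let $Z_n$ be the perturbed partition function on $\Sigma^n$, and put $N=nB$. It suffices to bound $\liminf(\E\ln Z_{n+1}-\E\ln Z_n)$ from below. The covariances of the two perturbations differ by $o(1)$, so we may use that of $Z_n$ in both. We fix its parameters by (K2), with the increment as the given function. We then pass to a subsequence along which the lower limit is attained and $(R_{ll'})$ converges in law.

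Write the larger configuration as $(x,\tilde x)$ with $\tilde x\in\Sigma$, and put $\eps=1/(n+1)$. Its fields are $\sqrt{1-\eps}\,u^\mu(x)+\sqrt\eps\,\tilde u^\mu(\tilde x)$, where each $\tilde u^\mu(\tilde x)$ is a standard Gaussian pair independent of the smaller system. There is also a Poisson number, of mean $\alpha B$, of new patterns. The increment equals $\E\ln\langle e^Y\rangle$, where $Y$ is the change in the exponent and $\tilde x$ is uniform on $\Sigma$.

The old patterns contribute to $Y$ the conditionally Gaussian term $\sqrt\eps\sum_\mu\nabla f^\mu\cdot\tilde u^\mu$, and a rest bounded by $C\eps\sum_\mu(|u^\mu|+|\tilde u^\mu|^2)$. Bounding $\sum_\mu|u^\mu|^2$ by the operator norms of the Gaussian pattern matrices, we see that $Y$ has the exponential moments required in (K3). We expand to second order and use the law of large numbers in the $\tilde u^\mu$. Up to terms that vanish in probability,
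\begin{equation}
Y=\sum_{i\le B}y_i(x)\cdot\tilde x_i+\frac B2\,\Xi(x)+\sum_{\mu\ \text{new}}f^\mu(u^\mu(x)).
\label{Y}
\end{equation}
Given the smaller system, the $y_i$ are independent Gaussian fields with covariance $\widehat R$, where
$$\widehat R_{ll',s}=\frac1N\sum_\mu\partial_sf^\mu(u^\mu(x^l))\,\partial_sf^\mu(u^\mu(x^{l'})),\qquad
\Xi(x)=\frac1N\sum_\mu\big(\nabla\cdot\nabla f^\mu-u\cdot\nabla f^\mu\big)(u^\mu(x)).$$

We identify the joint limit of $R$, $\widehat R$ and $\Xi$ through their mixed moments. For a Poisson number of patterns, the mean of a sum over $r$ distinct patterns equals $(\alpha N)^r$ times an average in the same system reweighted by $r$ fresh patterns. Such averages are bounded. Terms with a repeated pattern are therefore $O(1/N)$, and the third-order remainder omitted in \eqref{Y} has mean modulus $O(\sqrt\eps)$. By (K3), the limits of the reweighted averages can be computed on the approximating cascades $(m,q)$.

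On a cascade, (K1) makes the fields of different fresh patterns independent given the branching levels. The moments are thus those of
$$R_{ll'}=q_{\omega^l\wedge\omega^{l'}},\qquad\widehat R_{ll'}=\hq_{\omega^l\wedge\omega^{l'}}\quad(l\neq l'),\qquad\widehat R_{ll}=\hq_k,\qquad\Xi=\text{const}.$$
Here $\hq_j=\alpha\E\pi_j\le\alpha\beta^2\one$, with $\pi_j$ given by \eqref{grad} for $F=f$. Gaussian integration by parts in $\E\langle u\cdot\nabla f\rangle$ shows that the constant is $-\hq_k\cdot\one+\int\hq\cdot q=-2\Delta$. These variables are uniformly bounded, so their moments determine the limit law.

Applying (K3) and (K1) to \eqref{Y}, we find that the increment divided by $B$ tends to a limit of the quantities
\begin{equation}
\frac1BT_{m,\hq}\,\psi_\Sigma+\alpha\,\E T_{m,q}f-\Delta,\qquad\hq=\alpha\E\pi .
\label{cav}
\end{equation}
By \eqref{grad} and \eqref{parts}, the relation $\hq=\alpha\E\pi$ says that $q$ is a stationary point of $\alpha\E T_{m,q}f-\Delta$ at fixed $\hq$. By Lemma 1 it is a global maximum. Hence \eqref{cav} equals $P_\Sigma(m,\hq)$, and (iii) follows.

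\begin{thebibliography}{99}
\bibitem{BEG} M. Blume, V.J. Emery, and R.B. Griffiths, Phys. Rev. A {\bf 4}, 1071 (1971).
\bibitem{DK} D.R. Dominguez Carreta and E. Korutcheva, Phys. Rev. E {\bf 62}, 2620 (2000).
\bibitem{Ga} E. Gardner, J. Phys. A {\bf 21}, 257 (1988).
\bibitem{BPS} D. Boll\'e, I. P\'erez Castillo, and G.M. Shim, Phys. Rev. E {\bf 67}, 036113 (2003).
\bibitem{BP} D. Boll\'e and I. P\'erez Castillo, cond-mat/0403460.
\bibitem{AT} J.R.L. de Almeida and D.J. Thouless, J. Phys. A {\bf 11}, 983 (1978).
\bibitem{Bo90} M. Bouten, A. Engel, A. Komoda, and R. Serneels, J. Phys. A {\bf 23}, 4643 (1990).
\bibitem{Bo94} M. Bouten, J. Phys. A {\bf 27}, 6021 (1994).
\bibitem{XOK} Y. Xu, M. Ohzeki, and Y. Kabashima, arXiv:2512.01861.
\bibitem{ST} M. Shcherbina and B. Tirozzi, Commun. Math. Phys. {\bf 234}, 383 (2003).
\bibitem{Sto} M. Stojnic, arXiv:1306.4375.
\bibitem{OA} OpenAI, {\em The free energy of the Ising random perceptron} and {\em The free energy of the spherical random perceptron}, preprints, github.com/openai/math (September 2026).
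\bibitem{FS} Fu and Sohn, preprint (2026), as described in \cite{CM}.
\bibitem{CM} H.-B. Chen and J.-C. Mourrat, arXiv:2611.20870.
\bibitem{CIM} H.-B. Chen, V. Issa, and J.-C. Mourrat, arXiv:2606.16636.
\bibitem{CCGM} F. Camilli, P. Contucci, F. Gerace, and E. Mingione, arXiv:2612.04281; see also arXiv:2608.04882.
\bibitem{Ver} R. Vershynin, {\em High-Dimensional Probability}, Cambridge University Press (2018).
\bibitem{MPV} M. M\'ezard, G. Parisi, and M.A. Virasoro, {\em Spin Glass Theory and Beyond}, World Scientific (1987).
\bibitem{BD} M. Bou\'e and P. Dupuis, Ann. Probab. {\bf 26}, 1641 (1998); A. Auffinger and W.-K. Chen, Commun. Math. Phys. {\bf 335}, 1429 (2015).
\bibitem{KR} J.H. Kim and J.R. Roche, J. Comput. Syst. Sci. {\bf 56}, 223 (1998); J. Ding and N. Sun, arXiv:1809.07742.
\bibitem{LT} M. Ledoux and M. Talagrand, {\em Probability in Banach Spaces}, Springer (1991).
\bibitem{BL} H.J. Brascamp and E.H. Lieb, J. Funct. Anal. {\bf 22}, 366 (1976).
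\bibitem{Gu} F. Guerra, Commun. Math. Phys. {\bf 233}, 1 (2003).
\bibitem{ASS} M. Aizenman, R. Sims, and S.L. Starr, Phys. Rev. B {\bf 68}, 214403 (2003).
\bibitem{Pa} D. Panchenko, {\em The Sherrington-Kirkpatrick Model}, Springer (2013).
\bibitem{Pa15} D. Panchenko, Ann. Probab. {\bf 43}, 3494 (2015).
\end{thebibliography}
\end{document}
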